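\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\btw}{\textsc{Betweenness}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{On the hardness of recognizing 2-bend graphs:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a 2-bend graph if its vertices can be drawn as grid paths with at most two bends, so that adjacency means sharing a grid edge. Pergel and Rz\k{a}\.{z}ewski proved that recognizing these graphs is NP-complete. We give a simpler proof. It is a reduction from \btw{} with one three-vertex gadget, one geometric lemma, and no case analysis. It also shows that the problem remains NP-complete for bipartite graphs.

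A small change in the reduction gives hardness for every set of permitted 2-bend shapes that contains a horizontal shape and a vertical one.
\end{abstract}

\section{Introduction}

Golumbic, Lipshteyn and Stern \cite{GLS} defined an {\em EPG-representation} of a graph as an assignment of paths in the square grid to its vertices, in which two vertices are adjacent exactly when their paths have a grid edge in common. A graph is a {\em $k$-bend graph} if this can be done with at most $k$ bends on every path.

The complexity of recognition is now known for every fixed $k$. For $k=0$ we get interval graphs, which are recognizable in linear time (see Booth and Lueker \cite{BL}). NP-completeness was proved for $k=1$ by Heldt {\em et al.} \cite{HKU}, for $k=2$ by Pergel and Rz\k{a}\.{z}ewski \cite{PR}, and recently for all $k\geq 3$ by Sun {\em et al.} \cite{SXY}. Hardness with prescribed shapes of paths was shown by Cameron {\em et al.} \cite{CCH} for one bend and in \cite{PR} for two bends.

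The only proof for $k=2$ that we know of is the one in \cite{PR}, announced earlier by Pergel \cite{P}. It starts from not-all-equal satisfiability and stores a truth value in the orientation of a path. It uses vertices for variables, further vertices for their occurrences, and an argument that the occurrences of a variable agree. Each clause needs four more vertices, three of which serve to exclude a degenerate case with collinear segments.

In this paper we store the information in the {\em position} of a path. We reduce from an ordering problem, represent each element by a single vertex, and read off the order from the coordinates of the paths. Thus there are no occurrences to synchronize and no degenerate case to exclude. Every vertex that we analyze is handled by the same lemma, at the price of a larger constant in the size of the graph. Unlike the graphs in \cite{PR}, ours are bipartite. A variant of the reduction also replaces the case analyses for prescribed shapes in \cite{PR}, and covers a set of shapes left out there.

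Several ingredients are borrowed. From \cite{PR} we take the two vertices $a,b$ that cover the end segments of other paths, and the ``quantitative trick'' of making more copies than a representation can spoil. Lemma~\ref{lem:bridge} is a precise form of this trick, and essentially the same statement, for more bends, is \cite[Lemmas 3.1 and 4.5]{SXY}. Encoding a betweenness constraint by an induced path on five vertices goes back to the work of Golumbic, Kaplan and Shamir \cite{GKS} on interval sandwich problems. What we add is the way to enforce such constraints in the grid, each on a line of its own.

Section~\ref{sec:defs} contains the definitions and the lemma. In Section~\ref{sec:main} we prove the main theorem and then turn to subclasses. Section~\ref{sec:conclusion} lists two questions.

\section{Preliminaries}\label{sec:defs}

We write $P_v$ for the path of a vertex $v$, and every path has at most two bends. A {\em segment} is a maximal straight piece of a path, and its {\em interior} is the segment without its two ends. Following \cite{PR}, the middle segment of a path with two bends is its {\em body} and the other two are its {\em legs}. The legs are perpendicular to the body.

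We reduce from \btw. An instance is a finite set $S$ with a set $\T$ of ordered triples of distinct elements of $S$. A {\em solution} is a linear order of $S$ in which $x<y<z$ or $z<y<x$ for every $(x,y,z)\in\T$. Opatrny \cite{O} proved that it is NP-complete to decide whether a solution exists.\footnote{This is one standard step away from 2-coloring 3-uniform hypergraphs, the starting point of \cite{PR}. Add an element $o$, and for each hyperedge $\{x,y,z\}$ add an element $w$ and the triples $(x,w,y)$ and $(w,o,z)$. In a solution, the two sides of $o$ give a proper coloring. Conversely, put the color classes on the two sides of $o$. Place $w$ between $x$ and $y$ if these have the same color, and otherwise next to $o$, on the side opposite to $z$.} This is the only result that we use without proof.

Fix a representation and two non-adjacent vertices $u,w$. A vertex $v$ is a {\em $uw$-bridge} if $P_v$ has two bends, one of its legs lies in the interior of a segment of $P_u$, and the other lies in the interior of a segment of $P_w$.

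\begin{lemma}\label{lem:bridge}
Let $I$ be an independent set of common neighbors of two non-adjacent vertices $u$ and $w$. Then all but at most $68$ vertices of $I$ are $uw$-bridges.
\end{lemma}

\begin{proof}
Call a point {\em special} if it is an end of a segment of $P_u$ or $P_w$, or the common point of a segment of $P_u$ and a perpendicular segment of $P_w$. There are at most $4+4+3\cdot 3=17$ special points. A path through a grid point uses one of the four grid edges at that point, and the paths of $I$ share no edges. So at most $4\cdot17=68$ of them contain a special point.

Let $v\in I$ be such that $P_v$ contains none. Some segment $\sigma$ of $P_v$ shares an edge with a segment of $P_u$. It contains neither end of that segment, so it lies in its interior. Likewise, some segment $\sigma'$ of $P_v$ lies in the interior of a segment of $P_w$. We have $\sigma\neq\sigma'$, as $u$ and $w$ are non-adjacent. They are not consecutive, as the bend between them would be special. Hence they are the two legs of $P_v$.
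\end{proof}

\section{Recognition of 2-bend graphs}\label{sec:main}

We now prove Theorem~2 of \cite{PR}, with the added restriction to bipartite graphs.

\begin{theorem}\label{thm:main}
Recognizing 2-bend graphs is NP-complete, even if the input graph is bipartite.
\end{theorem}

\begin{proof}
A path is given by its ends and bends, which are at most four points. Whether two paths share an edge depends only on the relative order of the coordinates of these points. Replacing coordinates by their ranks gives a certificate of polynomial size, so the problem is in NP.

Let $(S,\T)$ be an instance of \btw, and let $(S',\T')$ be the union of $69$ disjoint copies of it. The graph $G$ consists of the following (see Fig.~\ref{fig:main}):
\begin{itemize}
\item two vertices $a$ and $b$;
\item the elements of $S'$, each adjacent to $a$ and $b$;
\item for every $(x,y,z)\in\T'$, a family of $205$ {\em gadgets}, each made of three new vertices $p,q,r$ with
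\[
N(p)=\{x,y,r\},\qquad N(q)=\{y,z,r\},\qquad N(r)=\{a,b,p,q\}.
\]
\end{itemize}
There are no other edges. The graph has linear size. It is bipartite, with the elements and the vertices $r$ forming one side. The role of $r$ is to force the bodies of $P_p$ and $P_q$ onto one line, where they have to leave $P_y$ in opposite directions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
\node[vtx] (a) at (1,3.6) {$a$};
\node[vtx] (b) at (2.6,3.6) {$b$};
\node[vtx] (x) at (0,1.8) {$x$};
\node[vtx] (y) at (1.2,1.8) {$y$};
\node[vtx] (z) at (2.4,1.8) {$z$};
\node[vtx] (r) at (3.6,1.8) {$r$};
\node[vtx] (p) at (1,0) {$p$};
\node[vtx] (q) at (2.6,0) {$q$};
\foreach \nd in {x,y,z,r} {\draw (a) -- (\nd); \draw (b) -- (\nd);}
\foreach \nd in {x,y,r} {\draw (p) -- (\nd);}
\foreach \nd in {y,z,r} {\draw (q) -- (\nd);}
\end{tikzpicture}
\hskip 1.5cm
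\begin{tikzpicture}[scale=0.55]
\draw[very thick,gray] (0,0.4) -- (0,8) -- (7.6,8);
\draw[very thick,gray] (0.4,0) -- (8,0) -- (8,7.6);
\node at (-0.5,7.4) {$a$};
\node at (8.5,0.6) {$b$};
\foreach \hh/\lab in {2/x,4/y,6/z} {
  \draw (0.2,\hh-1) -- (0.2,\hh) -- (7.8,\hh) -- (7.8,\hh+1);
  \node at (1.3,\hh+0.45) {$\lab$};
}
\draw (3,0.2) -- (4,0.2) -- (4,7.8) -- (5,7.8);
\node at (3.6,7) {$r$};
\draw[thick,red] (3,2.2) -- (4.2,2.2) -- (4.2,3.8) -- (5,3.8);
\draw[thick,blue] (3,4.2) -- (4.2,4.2) -- (4.2,5.8) -- (5,5.8);
\node[red] at (4.7,2.9) {$p$};
\node[blue] at (4.7,4.9) {$q$};
\end{tikzpicture}
\caption{\textbf{Left:} One gadget of a triple $(x,y,z)$. \textbf{Right:} Its representation when $x<y<z$. Overlapping segments are drawn slightly apart.}
\label{fig:main}
\end{figure}

First suppose that $G$ has a representation. By Lemma~\ref{lem:bridge}, at most $68$ elements of $S'$ are not $ab$-bridges, so one of the $69$ copies of $S$ consists of $ab$-bridges only. We identify this copy with $S$. For $x\in S$, let $f(x)$ be the ordinate of the body of $P_x$ if this body is horizontal, and its abscissa if it is vertical.

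Fix $(x,y,z)\in\T$ and apply Lemma~\ref{lem:bridge} separately to the vertices $p$, the vertices $q$, and the vertices $r$ of its gadgets. Since $205>3\cdot68$, there is a gadget in which $p$ is an $xy$-bridge, $q$ is a $yz$-bridge, and $r$ is an $ab$-bridge. Let $\ell$ be the line containing the body of $P_r$.

The legs of $P_x$, $P_y$ and $P_r$ lie in $P_a\cup P_b$, and $p$ is adjacent to neither $a$ nor $b$. So $P_p$ shares edges only with the bodies of these three paths. In particular, the legs of $P_p$ lie in the bodies of $P_x$ and $P_y$. As $r$ is adjacent to neither $x$ nor $y$, an edge shared by $P_p$ and $P_r$ is not in a leg of $P_p$. Thus it is in both bodies, and we obtain the following.

\begin{clm}\label{clm:line}
The body of $P_p$ lies on $\ell$, and its ends are interior points of the bodies of $P_x$ and $P_y$, which are perpendicular to $\ell$. So it runs along $\ell$ from coordinate $f(x)$ to coordinate $f(y)$.
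\end{clm}

By symmetry, the body of $P_q$ runs along $\ell$ from $f(y)$ to $f(z)$. These two bodies have positive length and share no edge, so $f(y)$ is strictly between $f(x)$ and $f(z)$. This holds for every triple. Hence sorting $S$ by $f$, with ties broken arbitrarily, gives a solution.

Now suppose that $(S,\T)$ has a solution. Listing the copies one after another gives a solution of $(S',\T')$. Let $n=|S'|$, let $m$ be the number of gadgets, and consider the rectangle $R=[0,2m+2]\times[0,2n+2]$. Give the $i$-th element of the solution the row of $R$ at ordinate $2i$, and give the $j$-th gadget the column of $R$ at abscissa $2j$. Let $P_a$ be the left and top sides of $R$, and let $P_b$ be the bottom and right sides. Every other path has two legs of length 1 and is drawn as follows.
\begin{itemize}
\item The body of an element is its whole row. The left leg points down and the right leg points up.
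\item In a gadget of $(x,y,z)$, the body of $P_r$ is the whole column. The body of $P_p$ is the part of the column between the rows of $x$ and $y$, and the body of $P_q$ is the part between the rows of $y$ and $z$. In all three paths the bottom leg points left and the top leg points right.
\end{itemize}

Legs start at points with even coordinates, so two legs can share an edge only if they start at the same point. A common starting point occurs only for $p$ and $q$ of one gadget, in the row of $y$. As $y$ is between $x$ and $z$, one of these is a top leg and the other is a bottom leg, so they point in opposite directions. For the same reason the bodies of $P_p$ and $P_q$ share no edge.

The remaining overlaps are exactly the required ones. On the sides of $R$, each element and each $r$ overlaps $P_a$ and $P_b$. In its row, an element overlaps the vertices $p$ and $q$ adjacent to it. In its column, $r$ overlaps the vertices $p$ and $q$ of its gadget. Thus $G$ is a 2-bend graph.
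\end{proof}

\subsection{Subclasses of 2-bend graphs}

A path with two bends is {\em horizontal} or {\em vertical} according to its body. Each leg can point in two directions, so there are four horizontal and four vertical {\em shapes}. For a set $X$ of shapes, an {\em $X$-graph} is a graph representable with shapes from $X$ only. Let $\mathcal A$ be the class of graphs that are $\{H,V\}$-graphs for each of the sixteen choices of a horizontal shape $H$ and a vertical shape $V$.

The drawing above does not work with all shapes: if both legs of $V$ point the same way, then $P_p$ and $P_q$ overlap in the row of $y$. We avoid this by attaching $p$ and $q$ to four distinct elements. The idea of adding new elements to each triple for this purpose comes from Steel's reduction of \btw{} to quartet compatibility \cite{St}.

\begin{theorem}\label{thm:shapes}
Every class of 2-bend graphs that contains $\mathcal A$ is NP-hard to recognize, even if the input graph is bipartite. In particular, recognizing $X$-graphs is NP-complete whenever $X$ contains a horizontal shape and a vertical shape.
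\end{theorem}

\begin{proof}
Replacing coordinates by ranks preserves shapes, so recognizing $X$-graphs is in NP. For hardness we modify $G$. For each $(x,y,z)\in\T'$, add two new elements $s,t$ to the copy containing this triple, and join them to $a$ and $b$. Replace the gadgets of the triple by $205$ gadgets of each of two kinds:
\begin{align*}
N(p)&=\{s,x,r\}, & N(q)&=\{y,t,r\}; \tag{1}\\
N(p)&=\{s,y,r\}, & N(q)&=\{z,t,r\}. \tag{2}
\end{align*}
In both kinds $N(r)=\{a,b,p,q\}$. The resulting graph $G^*$ is bipartite. It suffices to show that there is a solution if $G^*$ is a 2-bend graph, and that $G^*\in\mathcal A$ if there is a solution.

Suppose that $G^*$ has a representation. As before, choose a copy in which all elements, old and new, are $ab$-bridges, and define $f$. For a triple of this copy, choose a gadget of each kind made of three bridges. The proof of Claim~\ref{clm:line} applies to both gadgets, so in each of them the bodies of $P_p$ and $P_q$ lie on one line and share no edge. They do not share an end either. Such a point would be interior to the collinear bodies of two distinct elements, which would then be adjacent.

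Hence the closed interval with ends $f(s),f(x)$ is disjoint from the one with ends $f(y),f(t)$, and the one with ends $f(s),f(y)$ is disjoint from the one with ends $f(z),f(t)$. If $f(s)<f(t)$, this gives $f(x)<f(y)<f(z)$. Otherwise it gives $f(z)<f(y)<f(x)$. So sorting by $f$ yields a solution.

Conversely, take a solution of $(S',\T')$ and fix shapes $H$ and $V$. For a triple with $x<y<z$, put $s$ before all old elements and $t$ after them. For a triple with $z<y<x$, do the opposite. Draw the elements with shape $H$ and the gadgets with shape $V$, using rows, columns and unit legs as before. The bodies of $P_p$ and $P_q$ are now disjoint. So no two legs start at the same point, and their directions do not matter.

It remains to draw $P_a$ and $P_b$. Among the bends of $H$ and $V$ there are two that differ by a half-turn. Indeed, if the legs of one of the shapes point in opposite directions, take its two bends. Otherwise the legs of $H$ point in one direction $d$ and those of $V$ in one direction $e$. Then $H$ has a bend with arms in directions $d,-e$, and $V$ has a bend with arms in directions $-d,e$.

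Place these two bends at the opposite corners of $R$ that they fit. Let each arm cover a side of $R$ and continue one unit further, and complete each path with the third segment that its shape requires. The two third segments lie on distinct lines that miss $R$, so they create no overlaps. Each of $P_a,P_b$ covers one horizontal and one vertical side of $R$, and we have a representation of $G^*$ with shapes $H$ and $V$.
\end{proof}

Theorem~\ref{thm:shapes} implies Corollary~3 and Theorem~7 of \cite{PR}, including their statements on sandwiched classes. It also applies to the triple of shapes that is excluded there.

\section{Conclusions and open problems}\label{sec:conclusion}

Our reductions use horizontal paths for the elements and vertical paths for the gadgets, so they say nothing about sets of shapes with a single orientation.

\begin{problem}
What is the complexity of recognizing $X$-graphs when all shapes in $X$ are horizontal?
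\end{problem}

Lemma~\ref{lem:bridge} needs many common neighbors, and the degrees of $a$ and $b$ grow with the instance. The latter is also true in \cite{PR}.

\begin{problem}
Is there a constant $\Delta$ such that recognizing 2-bend graphs of maximum degree at most $\Delta$ is NP-complete?
\end{problem}

\end{document}
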